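\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RE}{\mathrm{RE}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\NQP}{\mathrm{NQP}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\coNE}{\mathrm{coNE}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\NTIME}{\mathrm{NTIME}}
\newcommand{\UTIME}{\mathrm{UTIME}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\ran}{ran}

\title{A Greedy Oracle Excludes Optimal Proof Systems\\ for Complex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

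\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the main theorem of Egidy and Gla{\ss}er (STOC 2025), which asserts the existence of the following oracle.
\begin{itemize}
\item[$O$:] Optimal proof systems exist only for sets in $\NQP$, the classes $\NP$ and $\coNP$ differ, and the Measure Hypothesis is false.
\end{itemize}
We call an oracle valid if it meets three simple restrictions, and we take a valid oracle that is greedily filled with as many words as possible. The analysis is a single exchange argument.

The proof also yields better bounds. Relative to $O$, every set with an optimal proof system is accepted in unambiguous time $2^{(\log n)^3}$, where the previous bound was $2^{O((\log n)^{40})}$. A change of parameters gives such an oracle for every superpolynomial time bound. This answers two questions of Egidy and Gla{\ss}er.
\end{abstract}

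\section{Introduction}

In the framework of Cook and Reckhow \cite{cr79}, the proof systems for a set $L$ are the polynomial-time functions with range $L$. Kraj\'{\i}\v{c}ek and Pudl\'ak \cite{kp89} call such a system optimal if no other system for $L$ shortens its proofs by more than a polynomial. Every nonempty set in $\NP$ has an optimal proof system, and no further example is known. Two questions, going back to \cite{kp89,sad97,km98,mes00}, remain open.
\begin{itemize}
\item[\textbf{Q1}:] \emph{Does some set outside $\NP$ have an optimal proof system?}
\item[\textbf{Q2}:] \emph{Do sets of arbitrarily high complexity have optimal proof systems?}
\end{itemize}

\paragraph{Unrelativized results.}
Messner \cite{mes99,mes00} rules out optimal proof systems for $\coNE$-hard sets, and he shows that $\NP=\coNP$ gives a positive answer to Q2. Chen, Flum, and M\"uller \cite{cfm14} derive a positive answer to Q1 from the Measure Hypothesis, which says that $\NP$ does not have measure $0$ in $\E$ \cite{lut97}.

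\paragraph{Oracle results.}
Egidy and Gla{\ss}er \cite{eg25} construct two oracles. The first excludes optimal proof systems in $\PSPACE\setminus\NP$ and keeps the polynomial hierarchy infinite. The second is their main result. It excludes optimal proof systems in all of $\RE\setminus\NQP$, so a positive answer to Q2 has no relativizable proof. Egidy \cite{egi26a,egi26b} develops the method behind the first oracle further and obtains, among other results, an oracle with a positive answer to Q2 and an infinite polynomial hierarchy. For the second oracle, which is our subject, we know of no proof other than the original one.

\subsection{Our Contribution}

\paragraph{A short proof.}
We construct an oracle $O$ with the following properties (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}).
\begin{itemize}
\item[$O$:] Every set with an optimal proof system belongs to $\UTIME(2^{(\log n)^3})\subseteq\NQP$. Moreover, $\NP\neq\coNP$ and $\NP$ has measure $0$ in $\E$.
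\end{itemize}
This covers the main theorem of \cite{eg25}, including its sharper form for unambiguous time. The original proof processes a list of diagonalization tasks and maintains eight requirements, with the help of requirement functions, proof selectors, and dependency graphs. Its hardest part is a recursion that passes a violated requirement back through earlier tasks. Our proof has three static requirements and needs none of this machinery. It uses no result of \cite{eg25}.

\paragraph{Smaller time bounds.}
Egidy and Gla{\ss}er ask whether their bound can be lowered, and whether it can be replaced by an arbitrary superpolynomial function. Theorem~\ref{thm:general} answers both questions affirmatively.

\subsection{Key Challenges and Conceptual Ideas}

\paragraph{What we take from earlier work.}
The basic setup is due to Egidy and Gla{\ss}er. The oracle is divided into stages whose lengths are superpolynomially far apart. It contains padded code words for statements $y\in\ran(f)$, at most one per statement and stage. Each code word is justified by an $f$-proof that does not reach beyond the next stage. One aims for a dichotomy: either the code words are superpolynomially shorter than $f$-proofs, or they describe all of $\ran(f)$. The ideas of filling stages maximally (their requirement V7) and of pushing a long proof down one stage at a time are also theirs. Choosing an unqueried word by counting goes back to Baker, Gill, and Solovay \cite{bgs75}.

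\paragraph{What is new.}
Call a code word a \emph{shortcut} if the $f$-proofs that justify it all run up to the next stage. Shortcuts are what makes $f$ non-optimal. They are also the source of the difficulty, since they can form long chains of dependencies across stages. In \cite{eg25} they are created by diagonalization tasks, and the stages must be repaired afterwards.

We give each proof system a \emph{budget} of shortcuts, which tends to infinity, and then maximize over all code words, shortcuts included. The total budget is small, so stages without shortcuts are frequent and chains are short. An optimal proof system has only finitely many shortcuts, so it eventually has budget to spare. A missing code word for it could therefore be added, which maximality forbids.

\section{Basic Definitions and Notations}

\paragraph{Words and machines.}
Let $\Sigma=\{0,1\}$, let $\#X$ be the cardinality of $X$, and let $\log$ be the binary logarithm. We fix a standard enumeration $F_1,F_2,\dots$ of oracle transducers in which $F_k$ halts on input $x$ within $|x|^k+k$ steps, whatever the oracle. For every oracle $A$, each function in $\FP^A$ equals some $F_k^A$. One can simulate $t$ steps of $F_k$ in time polynomial in $k+t$. A computation of $t$ steps asks at most $t$ queries, each of length at most $t$.

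\paragraph{Complexity classes.}
$\NTIME(t)$ consists of the sets accepted by a nondeterministic machine that runs in time $t(n)$ for all sufficiently large input lengths $n$. For $\UTIME(t)$ the machine must also have at most one accepting path on each input. We put $\NQP=\bigcup_c\NTIME(2^{(\log n)^c})$. A superscript $A$ means that all machines involved have access to the oracle $A$.

\paragraph{Proof systems.}
A function $f\in\FP^A$ is a \emph{proof system} for its range $\ran(f)$, and $x$ is an \emph{$f$-proof} of $f(x)$. We say that $f$ \emph{simulates} $g$ if there is a polynomial $p$ such that, for all $x$, the word $g(x)$ has an $f$-proof of length at most $p(|x|)$. The system $f$ is \emph{optimal} if it simulates all $g\in\FP^A$ with $\ran(g)=\ran(f)$. It is \emph{p-optimal} if, in addition, these $f$-proofs can be computed from $x$ in polynomial time.

A nondeterministic machine that accepts a nonempty set $L$ in time $t(n)\ge n$ gives a proof system for $L$ with proofs of length $t(n)^{O(1)}$: map each accepting computation to its input, and all other words to a fixed element of $L$.

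\section{Oracle without Optimal Proof Systems Outside NQP}\label{sec:main}

\subsection{Preparation of the Oracle Construction}

\paragraph{Stages.}
For $i\ge1$ let
\[
m_i=2^{i!}\qquad\text{and}\qquad s_i=m_{2i+1}.
\]
\emph{Stage $i$} is the set of words of length $s_i$. It will encode statements of length at most $m_i$.

\begin{claim}\label{cl:estimates}
For all sufficiently large $i$,
\[
\text{\upshape(a)}\quad s_{i+1}\ge s_i^{\,i}
\qquad\text{and}\qquad
\text{\upshape(b)}\quad 2^{m_{2i}}\cdot s_{2i+1}\le 2^{s_i-m_i}.
\]
Furthermore, {\upshape(c)} $\log s_i=o\big((\log m_{i-1})^3\big)$.
\end{claim}

\begin{proof}
Part (a) holds since $(2i+3)!\ge i\cdot(2i+1)!$. For large $i$ we have $\log s_{2i+1}=(4i+3)!\le 2^{(4i+3)^2}\le m_{2i}$. Hence $m_{2i}+\log s_{2i+1}+m_i\le 3m_{2i}\le s_i$, which is (b). For (c), note that $(2i+1)!\le(2i+1)^3\,4^{i-1}\,((i-1)!)^2=o\big(((i-1)!)^3\big)$.
\end{proof}

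\paragraph{Statements.}
A \emph{statement} is a word $u=0^k1y$ with $k\ge1$ and $y\in\Sigma^*$. We read it as ``$y\in\ran(F_k)$''. Its \emph{cost} relative to an oracle $A$ is
\[
T^A(u)=\min\{\,|x|^k+k \mid F_k^A(x)=y\,\},
\]
where $\min\emptyset=\infty$. Whether $T^A(u)<t$ holds depends only on the words of length less than $t$ in $A$.

\paragraph{Code words.}
For a statement $u$ with $|u|\le m_i$, the \emph{slot} of $u$ on stage $i$ is
\[
C^i_u=\{\,1^{m_i-|u|}\,u\,b \mid b\in\Sigma^{s_i-m_i}\,\}.
\]
Its $2^{s_i-m_i}$ elements are the \emph{code words} for $u$ on stage $i$. Statements begin with $0$, so the first $m_i$ letters of a code word determine $u$. Thus the slots are pairwise disjoint, and there are at most $2^{m_i}$ statements of length at most $m_i$. From a code word one can compute $i$ and $u$ in polynomial time.

Let $u=0^k1y$. A word in $A\cap C^i_u$ is a \emph{$k$-shortcut} of $A$ if $T^A(u)\ge s_{i+1}$. A \emph{shortcut} is a $k$-shortcut for some $k$.

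\paragraph{Valid oracles.}
An oracle $A\subseteq\Sigma^*$ is \emph{valid} if it meets the following requirements.
\begin{itemize}
\item[\textbf{V1}] $A$ contains only code words, and at most one from each slot.
\item[\textbf{V2}] If $A\cap C^i_u\neq\emptyset$, then $T^A(u)<s_{i+2}$.\\
(Meaning: Encoded statements are true, and the stages up to $i+1$ suffice to verify them.)
\item[\textbf{V3}] For all $j,k\ge1$, the number of $k$-shortcuts of $A$ on the stages $1,\dots,2j$ is at most $j/2^k$.\\
(Meaning: This is the budget of $F_k$.)
\end{itemize}
Summing V3 over $k$ shows that the stages $1,\dots,2j$ carry at most $\sum_{k\ge1}\lfloor j/2^k\rfloor<j$ shortcuts in total. This gives the following.

\begin{observation}\label{obs:free}
If $A$ is valid and $i\ge1$, then one of the stages $i+1,\dots,2i$ contains no shortcut of $A$.
\end{observation}

\subsection{Oracle Construction}

Our goal is the following theorem.

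\begin{theorem}\label{thm:main}
There is an oracle $O$ such that $\ran(F_k^O)\in\UTIME^O(2^{(\log n)^3})$ whenever $F_k^O$ is an optimal proof system relative to $O$.
\end{theorem}

Start with the valid oracle $A_0=\emptyset$. For $i\ge1$, consider all valid oracles that agree with $A_{i-1}$ on the stages below $i$, and let $A_i$ be one of them with the most words on stage $i$. It exists because $A_{i-1}$ is a candidate and the stage is finite. Define
\[
O=\bigcup_{i\ge1}\big(A_i\cap\Sigma^{s_i}\big).
\]

\begin{lemma}\label{lem:max}
$O$ is valid. For every $i$, no valid oracle agrees with $O$ on the stages below $i$ and has more words than $O$ on stage $i$.
\end{lemma}

\begin{proof}
$O$ contains only code words and agrees with $A_i$ on all words of length less than $s_{i+1}$. The conditions V1 and V2 for a given slot, and V3 for given $j$ and $k$, depend on only finitely many words. So $O$ inherits each of them from $A_i$ for large $i$. The second assertion is the choice of $A_i$.
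\end{proof}

\subsection{Properties of the Oracle}

\begin{lemma}\label{lem:finite}
If $F_k^O$ is optimal, then $O$ has only finitely many $k$-shortcuts.
\end{lemma}

\begin{proof}
Define $G\in\FP^O$ by
\[
G(w)=\begin{cases}
y & \text{if $w=0z$ and $z\in O$ is a code word for $0^k1y$,}\\
F_k^O(x) & \text{if $w=1x$,}\\
F_k^O(\varepsilon) & \text{otherwise.}
\end{cases}
\]
By V2 we have $\ran(G)=\ran(F_k^O)$, so $F_k^O$ simulates $G$ with some polynomial $p$. If $u=0^k1y$ and $O\cap C^i_u\neq\emptyset$, then $y$ has a $G$-proof of length $s_i+1$, and hence $T^O(u)\le p(s_i+1)^k+k$. By Claim~\ref{cl:estimates}(a), this bound is less than $s_{i+1}$ for large $i$. So only finitely many stages contain $k$-shortcuts.
\end{proof}

The next lemma is the core of the proof.

\begin{lemma}\label{lem:complete}
If $O$ has only finitely many $k$-shortcuts, then there is an $i_0$ such that for all $i\ge i_0$ and all $u=0^k1y$ with $|u|\le m_i$,
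\[
y\in\ran(F_k^O)\iff O\cap C^i_u\neq\emptyset .
\]
\end{lemma}

\begin{proof}
The direction from right to left is V2. Let $c$ be the number of $k$-shortcuts of $O$. Choose $i_0$ so large that all of them lie on stages below $i_0$, that Claim~\ref{cl:estimates}(b) holds for all $i\ge i_0$, and that $j/2^k\ge c+1$ whenever $2j\ge i_0$. We first show that for all $i\ge i_0$ and all $u=0^k1y$ with $|u|\le m_i$,
\begin{equation}\label{eq:step}
T^O(u)<s_{i+2}\ \Longrightarrow\ O\cap C^i_u\neq\emptyset .
\end{equation}
Suppose that $T^O(u)<s_{i+2}$ and $O\cap C^i_u=\emptyset$.

\medskip\noindent\emph{1. Cut the oracle.}
By Observation~\ref{obs:free}, some stage $n$ with $i<n\le2i$ contains no shortcut of $O$. Let $B$ be the part of $O$ on the stages $1,\dots,n$. Let $U$ consist of $u$ and all statements with a code word in $B$. Then
\[
T^O(v)<s_{n+1}\qquad\text{for all }v\in U.
\]
For $u$ this holds by assumption, for statements encoded below stage $n$ by V2, and for statements encoded on stage $n$ by the choice of $n$.

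\medskip\noindent\emph{2. Add a code word.}
For each $v\in U$, fix a computation relative to $O$ that attains the minimum in the definition of $T^O(v)$. All statements in $U$ have length at most $m_{2i}$, so $\#U\le2^{m_{2i}}$. By Claim~\ref{cl:estimates}(b), the fixed computations together ask fewer than
\[
2^{m_{2i}}\cdot s_{2i+1}\le 2^{s_i-m_i}=\#C^i_u
\]
queries. Pick $z\in C^i_u$ that none of them queries, and let $A=B\cup\{z\}$. The oracles $A$ and $O$ differ only on $z$ and on words of length at least $s_{n+1}$. The fixed computations query no such word, so they are unchanged relative to $A$. Therefore
\begin{equation}\label{eq:cost}
T^A(v)\le T^O(v)\qquad\text{for all }v\in U.
\end{equation}

\noindent\emph{3. The result is valid.}
$A$ satisfies V1 because $O\cap C^i_u=\emptyset$. It satisfies V2 by \eqref{eq:cost}, by V2 for $O$, and by $T^O(u)<s_{i+2}$. Again by \eqref{eq:cost}, every shortcut of $A$ other than $z$ is a shortcut of $O$. So V3 has to be checked only for the given $k$ and for $2j\ge i$. There it holds because $A$ has at most $c+1\le j/2^k$ $k$-shortcuts.

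Thus $A$ is valid, agrees with $O$ below stage $i$, and has one more word on stage $i$. This contradicts Lemma~\ref{lem:max} and proves \eqref{eq:step}.

\medskip
Now let $y\in\ran(F_k^O)$, $u=0^k1y$, $i\ge i_0$, and $|u|\le m_i$. As $T^O(u)$ is finite, there is a least $\ell\ge i$ with $T^O(u)<s_{\ell+2}$. By \eqref{eq:step}, $O$ contains a word of $C^\ell_u$. Since $\ell\ge i_0$, this word is not a shortcut, so $T^O(u)<s_{\ell+1}$. The minimality of $\ell$ forces $\ell=i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F_k^O$ be optimal. By Lemma~\ref{lem:finite}, we can take $i_0$ from Lemma~\ref{lem:complete}. On input $y$, put $u=0^k1y$, compute the least $i\ge i_0$ with $|u|\le m_i$, guess $z\in C^i_u$, and accept if $z\in O$. This algorithm accepts $\ran(F_k^O)$ by Lemma~\ref{lem:complete}, and it has at most one accepting path by V1. Its running time is polynomial in $s_i$. For long $y$ we have $i>i_0$ and hence $m_{i-1}<|u|\le|y|^2$. By Claim~\ref{cl:estimates}(c), the running time is $2^{o((\log|y|)^3)}$.
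\end{proof}

\paragraph{Consequences.}
As in \cite{eg25}, the remaining properties of $O$ follow from Theorem~\ref{thm:main} by relativizing results of Messner \cite{mes00} and of Chen, Flum, and M\"uller \cite{cfm14}. For completeness we prove them directly. The arguments adapt those of these authors, together with Post's simple set \cite{pos44} and Mayordomo's martingale for bi-immunity \cite{may94}. For $k\ge1$ and $B\subseteq\Sigma^*$ let
\[
N_k=\{\,n>2k \mid T^O(0^k10^n)\le2^n\,\}
\qquad\text{and}\qquad
Q_B=\{\,0^n \mid 0^{2^n}\in B\,\}.
\]
Note that $n\in N_k$ implies $0^n\in\ran(F_k^O)$.

\begin{lemma}\label{lem:tally}
If $B\in\NP^O$ and $Q_B$ is infinite, then there is a $k$ such that $\ran(F_k^O)=Q_B$ and $N_k$ is infinite.
\end{lemma}

\begin{proof}
Suppose not. Then for every proof system $F_k^O$ for $Q_B$ and almost all $n$, each $F_k^O$-proof $x$ of $0^n$ satisfies $|x|^k+k>2^n$. Since $Q_B\in\NTIME^O(2^{O(n)})$, it has a proof system with proofs of length $2^{O(n)}$. This system simulates every such $F_k^O$, so it is optimal. Theorem~\ref{thm:main} gives $Q_B\in\NQP^O$. But then some proof system $F_k^O$ for $Q_B$ has proofs of quasi-polynomial length, and $N_k$ is infinite, a contradiction.
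\end{proof}

Recall that a \emph{martingale} is a function $d\colon\Sigma^*\to\mathbb{Q}_{\ge0}$ with $2d(w)=d(w0)+d(w1)$. It \emph{succeeds} on $B$ if it is unbounded on the prefixes of the characteristic sequence of $B$, with words in quasi-lexicographic order. A class has measure $0$ in $\E^O$ if one martingale, computable in polynomial time relative to $O$, succeeds on all its members in $\E^O$ \cite{lut97}.

\begin{corollary}\label{cor:main}
Relative to $O$:
\begin{enumerate}
\item No set in $\RE\setminus\NQP$ has an optimal or a p-optimal proof system.
\item $\NP\neq\coNP$.
\item $\NP$ has measure $0$ in $\E$.
\end{enumerate}
\end{corollary}

\begin{proof}
To 1: This is immediate from Theorem~\ref{thm:main}, as p-optimal systems are optimal.

\smallskip
To 2: Let $B$ consist of the words $0^{2^n}$ such that $n$ is not the minimum of any nonempty $N_k$. Since $\min N_k>2k$, fewer than $j$ of the numbers $n\le2j$ are excluded, so $Q_B$ is infinite. Membership of $0^{2^n}$ in $B$ is determined by the questions ``$n'\in N_k$?'' for $k,n'\le n$, which are $\NP^O$-queries of size polynomial in $2^n$. Hence $\NP^O=\coNP^O$ would give $B\in\NP^O$. For the $k$ from Lemma~\ref{lem:tally}, we would then have $0^{\min N_k}\in\ran(F_k^O)=Q_B$, contrary to the definition of $B$.

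\smallskip
To 3: For $k\ge0$, let the martingale $d_k$ start with capital $2^{-k}$. On each word $0^{2^n}$, the martingale $d_0$ bets half of its capital on non-membership. For $k\ge1$, the martingale $d_k$ bets all of its capital on membership of $0^{2^n}$ whenever $n\in N_k$. There are no other bets. Let $d=\sum_k d_k$.

A prefix of length $\ell\ge1$ covers the word $0^{2^n}$ only if $2^{2^n}\le\ell$. For such $n$, we can decide ``$n\in N_k$?'' in time polynomial in $\ell$ by trying all proofs of length at most $2^n$. The $d_k$ with $k\ge\ell$ have not yet bet and contribute $2^{1-\ell}$ in total. So $d$ is computable in polynomial time relative to $O$.

Let $B\in\NP^O$. If $Q_B$ is finite, then $d_0$ succeeds on $B$. Otherwise take $k$ from Lemma~\ref{lem:tally}. Then $d_k$ bets infinitely often and wins every bet. In both cases $d$ succeeds on $B$.
\end{proof}

\section{Oracles for Arbitrary Superpolynomial Time Bounds}

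The bound in Theorem~\ref{thm:main} comes only from the growth of the stages and of the budgets. Both can be slowed down at will.

\begin{theorem}\label{thm:general}
Let $h\colon\N\to\N$ satisfy $\log h(n)/\log n\to\infty$. There is an oracle relative to which every set with an optimal proof system belongs to $\UTIME(h)$.
\end{theorem}

\begin{proof}
Choose a nondecreasing, unbounded sequence of integers $1\le a_n\le n$ that grows so slowly that
\[
b_n:=(a_n+1)^{a_n+2}=o(\log h(n)/\log n).
\]
Give all machines additional access to the fixed set $D=\{0^n1^{a_n}\mid n\ge1\}$, so that $a_n$ is computable in time polynomial in $n$. The final oracle is the marked union of $O$ and $D$. We repeat Section~\ref{sec:main} with
\[
m_1=2,\qquad m_{i+1}=m_i^{\,a_i+1},\qquad s_i=m_{i+a_i+1},
\]
and we let V3 allow at most $a_j/2^k$ $k$-shortcuts on the stages $1,\dots,j+a_j$. (Section~\ref{sec:main} is the case $a_i=i$.) We have $2^{2^{i-1}}\le m_i\le2^{i!}$, and Claim~\ref{cl:estimates} takes the following form for large $i$.
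\begin{itemize}
\item[(a)] $s_{i+1}\ge m_{i+a_i+2}\ge s_i^{\,a_i}$.
\item[(b)] $2^{m_r}\cdot s_{r+1}\le2^{s_i-m_i}$ for $r=i+a_i$. Indeed, $\log s_{r+1}\le(2r+3)!\le2^{2^{r-1}}\le m_r$, so $m_r+\log s_{r+1}+m_i\le3m_r\le m_{r+1}=s_i$.
\item[(c)] $s_i\le m_{i-1}^{\,b_{2i}}$. Indeed, $s_i$ arises from $m_{i-1}$ by $a_i+2$ exponentiations, each with exponent at most $a_{2i}+1$.
\end{itemize}
The stages up to $i+a_i$ now carry fewer than $a_i$ shortcuts, so Observation~\ref{obs:free} holds with $i+a_i$ in place of $2i$. Lemma~\ref{lem:max} is unchanged, and so is Lemma~\ref{lem:finite}, by (a) and $a_i\to\infty$. In the proof of Lemma~\ref{lem:complete}, replace $2i$, $2j$, and $j/2^k$ by $i+a_i$, $j+a_j$, and $a_j/2^k$, and use (b). A suitable $i_0$ exists because $a_j\to\infty$.

Finally, run the algorithm from the proof of Theorem~\ref{thm:main} on an input of large length $n$. It uses a stage $i$ with $m_{i-1}\le n^2$, and in particular $2i\le n$. By (c) we get $s_i\le n^{2b_n}$, so the running time is $n^{O(b_n)}\le h(n)$.
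\end{proof}

\section{Conclusion and Open Questions}

The main oracle of Egidy and Gla{\ss}er can be obtained without explicit diagonalization: it suffices to bound the number of shortcuts and to fill the oracle greedily. The same construction excludes optimal proof systems above any prescribed superpolynomial time bound.

The method does not reach $\NP$ itself. Lemma~\ref{lem:finite} needs superpolynomial gaps between stages, and Lemma~\ref{lem:complete} needs unbounded budgets. Each of these makes code words superpolynomially longer than the statements they encode. The following question from \cite{eg25} therefore stays open.
\begin{itemize}
\item Is there an oracle relative to which optimal proof systems exist only for sets in $\NP$?
\end{itemize}

\end{document}
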